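\documentclass[12pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage{mathtools}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}

\DeclareMathOperator{\Acc}{Acc}
\DeclareMathOperator{\udimb}{\overline{dim}_B}
\DeclareMathOperator{\dimh}{dim_H}
\DeclareMathOperator{\dimp}{dim_P}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{H\"older accessible sets of large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $d$, $k$ and $\alpha$, we find the largest dimension of a set in $\R^d$ such that, at each of its points, the projection along some $k$-plane has an $\alpha$-H\"older inverse. In the plane the answer is $\min(2,3-2\alpha)$, against $2-\alpha$ for H\"older graphs. In particular, there is a compact planar set of Hausdorff dimension $2$ which, for each of its points, lies in the union of two unit discs touching at that point. We also prove that a planar set each of whose points is the tip of a straight power cusp in the complement has zero area, so that Nikodym's example has no H\"older version.
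\end{abstract}

\maketitle

\section{Introduction}

How large can a set $A\subset\R^d$ be if, at each of its points, the orthogonal projection along some $k$-plane has a H\"older inverse? When one plane works at every point, $A$ is covered by countably many H\"older graphs. For small sets this is the rule: Hunt and Kaloshin \cite{HuntKaloshin} showed that almost every plane works if the upper box dimension of $A$ is less than $(d-k)/2$, and Rossi and Shmerkin \cite{RossiShmerkin} bounded the dimension of the planes that fail. Bara\'nski, Gutman and \'Spiewak \cite{BGS} obtained pointwise H\"older inverses in all dimensions below $d-k$, after removing a null set for a given measure. For larger sets only exceptional planes can work, and they may change from point to point.

Geometrically, the condition says that each point of $A$ is the tip of a cusp around a $k$-plane which contains no other point of $A$. The two extreme cases are classical. If the cusps are cones, then $A$ lies on countably many Lipschitz graphs, and the freedom to vary the plane gains nothing; see \cite[Lemma 15.13]{Mattila1995}. The conical density theorems of \cite{Marstrand,Mattila1988,SSS} are quantitative forms of this fact. If the cusps are allowed to have no width at all, then $A$ may have full measure in a cube. This was shown by Nikodym \cite{Nikodym} in the plane and by Falconer \cite{Falconer} in general; see \cite{DGO} for sets with many accessing lines at each point.

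Here we settle the H\"older range between these extremes, which does not seem to have been studied before. Writing $m=d-k$, we show in Theorem \ref{thm:main} that for the exponent $\alpha$ the largest possible Hausdorff or packing dimension is exactly
\begin{equation}\label{eq:D}
 D(d,k,\alpha)=\min\left\{d,\ m+k(m+1)(1-\alpha),\ m+m(k+1)\frac{1-\alpha}{\alpha}\right\}.
\end{equation}
For every $\alpha<1$ this exceeds the dimension of any $\alpha$-H\"older graph over an $m$-plane, and it equals $d$ as soon as $\alpha\le m/(m+1)$. Thus a compact planar set can have Hausdorff dimension $2$ and still, like a circle, have through each of its points $x$ a line $\ell_x$ with
\[
 \dist(y,\ell_x)\ge \tfrac12|y-x|^2\qquad\text{for all }y\in A.
\]
Such a set cannot be covered by countably many H\"older graphs, whatever their exponents and directions. Positive area, however, is impossible for every exponent. We prove this in Theorem \ref{thm:null}, by showing that the logarithm in C\'ordoba's maximal inequality \cite{Cordoba} disappears when one averages over sufficiently many lengths.

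The upper bound in \eqref{eq:D} is a short counting argument, and the main point is that it is attained. This is related to the minimal distance problem, which arose from Heilbronn's triangle problem: how many points can be placed in the unit square, each with a line through it, so that every point is at distance at least $\delta$ from all the other lines? Cohen, Pohoata and Zakharov \cite{CPZ} proved the upper bound $\delta^{-3/2-o(1)}$. After constructions by Logunov and Zakharov \cite{LZ} and by Hunter, Pohoata, Verstra\"ete and Zhang \cite{HPVZ}, Pohoata \cite{Pohoata} showed that $3/2$ is the right exponent, using totally real number fields. A two-dimensional set as above has to contain extremal configurations for this problem at all small scales at once. Our construction takes three ideas from these papers: the use of many translates of one curve together with its tangents \cite{HPVZ}, the use of a positive definite form in many variables to exclude incidences \cite{Pohoata}, and iteration by affine shears \cite{LZ}. The new ingredient is Proposition \ref{prop:finite}, an extremal configuration which is stable enough to be iterated without loss of dimension. It is obtained by permuting digits, in the spirit of Behrend's construction \cite{Behrend}, and needs no number theory.

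\section{The dimension of H\"older accessible sets}

\subsection{A bound on the dimension of accessible points}

We write $\dimh$, $\dimp$ and $\udimb$ for Hausdorff, packing and upper box dimension, and refer to \cite{Mattila1995} for their properties. The cardinality of a set $E$ is $\#E$, and its Lebesgue measure is $|E|$.

Throughout, $1\le k\le d-1$ and $m=d-k$. For $V$ in the Grassmannian $G(d,k)$, let $P_V$ be the orthogonal projection onto $V^\perp$, so that $|P_V(y-x)|=\dist(y,x+V)$. In the metric $\|P_V-P_{V'}\|$, the space $G(d,k)$ is covered by $O(\eps^{-km})$ balls of radius $\eps$, for every $\eps\le1$.

Let $0<\alpha\le 1$. A point $x$ of a set $A\subset\R^d$ is \emph{$(k,\alpha)$-accessible} if there are $V_x\in G(d,k)$ and $C,r>0$ such that
\begin{equation}\label{eq:acc}
 |y-x|\le C\,|P_{V_x}(y-x)|^{\alpha}
\end{equation}
for all $y\in A\cap B(x,r)$. We denote the set of these points by $\Acc_{k,\alpha}(A)$. The set $A$ is \emph{uniformly $(k,\alpha)$-accessible} if the planes $V_x$ can be chosen so that \eqref{eq:acc} holds for all $x,y\in A$, with a single constant $C$. Our main result is the following.

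\begin{theorem}\label{thm:main}
Let $1\le k\le d-1$ and $0<\alpha\le1$, and let $D=D(d,k,\alpha)$ be given by \eqref{eq:D}.
\begin{enumerate}
\item\label{it:upper} For every $A\subset\R^d$ we have $\dimp \Acc_{k,\alpha}(A)\le D$.
\item\label{it:lower} There is a compact, uniformly $(k,\alpha)$-accessible set $A\subset\R^d$ such that $\dimh A=\udimb A=D$.
\end{enumerate}
In particular, the largest possible dimension in the plane is $\min(2,3-2\alpha)$.
\end{theorem}

For comparison, the graph of an $\alpha$-H\"older function $f\colon V^\perp\to V$, where $V\in G(d,k)$, has Hausdorff dimension at most
\begin{equation}\label{eq:graph}
 \min\left\{m+k(1-\alpha),\ m+m\frac{1-\alpha}{\alpha}\right\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:upper}]
For $j\in\N$, consider the points of $A$ that are accessible with $C=j$ and $r=1/j$, and split them into countably many sets of diameter less than $1/j$. This expresses $\Acc_{k,\alpha}(A)$ as a countable union of bounded, uniformly accessible sets. It is therefore enough to show that $\udimb A\le D$ when $A$ is bounded and uniformly $(k,\alpha)$-accessible. Such a set is also uniformly accessible with any smaller exponent, and $D$ is continuous in $\alpha$, so we may assume that $\alpha<1$. Implicit constants in this proof do not depend on $\delta$.

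Let $0<\delta<1$ and cover $G(d,k)$ by $O(\delta^{-km(1-\alpha)})$ balls of radius $\delta^{1-\alpha}$. Fix one of them, with centre $V$, and let $A_V$ be the set of $x\in A$ for which $V_x$ lies in this ball. Suppose that $x,y\in A_V$ satisfy $|P_V(y-x)|\le\delta$ and $R:=|y-x|\ge\delta^\alpha$. Then
\[
 (R/C)^{1/\alpha}\le |P_{V_x}(y-x)|\le\delta+\delta^{1-\alpha}R\le2\delta^{1-\alpha}R,
\]
and hence $R=O(\delta^\alpha)$. Dividing $P_V(A)$ into $O(\delta^{-m})$ sets of diameter at most $\delta$, we see that $A_V$ is covered by $O(\delta^{-m})$ boxes with $m$ sides of length $O(\delta)$ and $k$ sides of length $O(\delta^\alpha)$. Thus $A$ is covered by $O(\delta^{-m-km(1-\alpha)})$ such boxes. Each box can be covered by $O(\delta^{-k(1-\alpha)})$ balls of radius $\delta$, and also by $O(1)$ balls of radius $\delta^\alpha$. These two coverings give the second and the third term in \eqref{eq:D}.
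\end{proof}

\subsection{Sharpness of the bound: a finite configuration}

The second part of Theorem \ref{thm:main} rests on the following construction. One should think of $\theta$ as the gradient of $\varphi$, and of $W$ as a set of vertical translations applied to the graph of $\varphi$.

\begin{proposition}\label{prop:finite}
Fix $k\ge1$. For all sufficiently large $n$, with $N=2^n$, there are
\begin{itemize}
\item a set $X\subset N^{-1}\Z^k\cap[0,1)^k$ with $\#X=N^{k-o(1)}$,
\item functions $\theta\colon X\to[0,1]^k$ and $\varphi\colon X\to[0,k]$,
\item a $1$-periodic set $W\subset\R$, which is a union of intervals $[jN^{-2},(j+1)N^{-2})$ with $j\in\Z$, and satisfies $|W\cap[0,1)|=N^{-o(1)}$,
\end{itemize}
such that for all distinct $u,u'\in X$ and all $w,w'\in W$,
\begin{multline}\label{eq:finite}
 \bigl|\varphi(u')-\varphi(u)-\theta(u)\cdot(u'-u)+w'-w\bigr|\\
 \ge n\left(\frac1{N^2}+\frac{|u'-u|}{N}+\frac{|\theta(u')-\theta(u)|}{N}\right).
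\end{multline}
Here $o(1)$ refers to the limit $n\to\infty$.
\end{proposition}

For $k=1$, and with only the term $N^{-2}$ on the right, this is essentially the theorem of \cite{Pohoata}; see Remark \ref{rem:minimal}. The other two terms allow us to move each point by $N^{-1}$ along its own plane, and to change each slope by $N^{-1}$. This is the room needed to insert a further copy of the configuration.

We first describe the configuration. Put
\[
 K=\lfloor n^{1/4}\rfloor,\qquad Q=2^K,\qquad h=\left\lfloor\frac{Q}{8kn^2}\right\rfloor,\qquad U=\left\lfloor\frac n{K^2}\right\rfloor-K-1.
\]
Then
\begin{equation}\label{eq:param}
 Q^{(U+K+1)K}\le N,\qquad UK^2=(1-o(1))n,\qquad h=Q^{1-o(1)}.
\end{equation}
We work in base $Q$, with digits indexed by
\[
 I=\{(l,i)\in\Z^2: 0\le l<U,\ 1\le i\le K-2\}.
\]
Note that $\#I=U(K-2)\le n$. To an index $\iota=(l,i)$ we attach two \emph{places} and a \emph{time}:
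\[
 a(\iota)=lK+i,\qquad b(\iota)=(l+i)K-i,\qquad t(\iota)=2l+i.
\]
The map $a$ is injective, and
\begin{equation}\label{eq:places}
 \begin{gathered}
 a(\iota)+b(\iota)=t(\iota)K,\\
 1\le a(\iota),b(\iota)\le(U+K)K,\qquad 1\le t(\iota)\le 2U+K.
 \end{gathered}
\end{equation}
Let $X$ be the set of all points
\[
 u=\sum_{\iota\in I}g_\iota Q^{-a(\iota)},\qquad g_\iota\in\{0,\dots,h-1\}^k.
\]
The digits $g_\iota$ are determined by $u$, and we define
\[
 \theta(u)=\sum_{\kappa\in I}g_\kappa Q^{-b(\kappa)},\qquad
 \varphi(u)=\sum_{\iota,\kappa\in I}\eps(\iota,\kappa)\,(g_\iota\cdot g_\kappa)\,Q^{-a(\iota)-b(\kappa)},
\]
where $\eps(\iota,\kappa)$ equals $1$, $\frac12$ or $0$ according as $t(\kappa)$ is less than, equal to or greater than $t(\iota)$. Thus $\theta(u)$ has the same digits as $u$, written in a different order. Finally, let
\[
 W=\bigl\{w\in\R: Q^{TK}w\in Q^3\Z+[0,Q^{-1})\text{ for }T=1,\dots,2U+K\bigr\}.
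\]
Equivalently, $w\in W$ if the fractional part of $w$ has zero digits in the places $TK-2$, $TK-1$, $TK$ and $TK+1$, for all these $T$.

If $T$ is the first time at which the digits of $u$ and $u'$ differ, then the terms of \eqref{eq:finite} that fall in the place $TK$ will add up to a sum of squares. The next lemma keeps the other terms from cancelling it.

\begin{lemma}\label{lem:places}
Let $\iota,\kappa\in I$, let $T$ be an integer with $t(\iota),t(\kappa)\ge T$, and put $s=a(\iota)+b(\kappa)-TK$. Then $s\notin\{-1,-2\}$. We have $s=0$ if and only if $\iota=\kappa$ and $t(\iota)=T$. If $s=1$, then $\{t(\iota),t(\kappa)\}=\{T,T+1\}$.
\end{lemma}

\begin{proof}
Write $\iota=(l,i)$ and $\kappa=(l',i')$, so that
\[
 s=(l+l'+i'-T)K+(i-i').
\]
Since $|i-i'|\le K-3$, we have $|s|\ge3$ unless $T=l+l'+i'$. In that case
\[
 s=i-i'=(t(\iota)-T)+(t(\kappa)-T),
\]
which is a sum of two non-negative integers. If $s=0$, then $i=i'$ and $t(\iota)=t(\kappa)=T$, so $\iota=\kappa$; the converse follows from \eqref{eq:places}. The other claims are immediate.
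\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:finite}]
By \eqref{eq:param}, we have $X\subset N^{-1}\Z^k\cap[0,1)^k$ and $\#X=h^{kU(K-2)}=N^{k-o(1)}$. Each coordinate of $\theta(u)$ lies between $0$ and $nh/Q\le1$, and $0\le\varphi(u)\le u\cdot\theta(u)\le k$. The set $W$ is $1$-periodic, it is a union of half-open dyadic intervals of length $Q^{-(2U+K)K-1}\ge N^{-2}$, and
\[
 |W\cap[0,1)|=Q^{-4(2U+K)}=N^{-o(1)}.
\]

It remains to prove \eqref{eq:finite}. Let $u\ne u'$ have digits $g_\iota$ and $g'_\iota$, and put $\Delta_\iota=g'_\iota-g_\iota$. Let $T$ be the least time of an index with $\Delta_\iota\ne0$, and let
\[
 S=\sum_{t(\iota)=T}|\Delta_\iota|^2.
\]
Then $1\le S\le nkh^2\le Q^2$. We have
\[
 E:=\varphi(u')-\varphi(u)-\theta(u)\cdot(u'-u)=\sum_{\iota,\kappa\in I}\gamma(\iota,\kappa)\,Q^{-a(\iota)-b(\kappa)},
\]
where
\[
 \gamma(\iota,\kappa)=\eps(\iota,\kappa)\,(g'_\iota\cdot g'_\kappa-g_\iota\cdot g_\kappa)-g_\kappa\cdot\Delta_\iota.
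\]
These coefficients belong to $\frac12\Z$ and are at most $2kh^2$ in absolute value. Moreover,
\begin{equation}\label{eq:gamma}
 \gamma(\iota,\kappa)=
 \begin{cases}
  g'_\iota\cdot\Delta_\kappa&\text{if }t(\kappa)<t(\iota),\\
  -g_\kappa\cdot\Delta_\iota&\text{if }t(\iota)<t(\kappa),\\
  \frac12|\Delta_\iota|^2&\text{if }\iota=\kappa.
 \end{cases}
\end{equation}
If one of $t(\iota),t(\kappa)$ is less than $T$, then $\gamma(\iota,\kappa)=0$. This follows from \eqref{eq:gamma} when the two times differ, and from $\Delta_\iota=\Delta_\kappa=0$ when they agree. Hence Lemma \ref{lem:places} applies to all the non-zero terms. In its notation, the pair $(\iota,\kappa)$ contributes $\gamma(\iota,\kappa)Q^{-s}$ to $Q^{TK}E$, and there are four cases.
\begin{itemize}
\item The terms with $s\le-3$ belong to $\frac12Q^3\Z$.
\item The terms with $s=0$ add up to $S/2$.
\item If $s=1$, then by \eqref{eq:gamma} the coefficient is, up to sign, the inner product of a digit with a difference $\Delta$ of time $T$. As $|\Delta|\le\sqrt S\le S$, the term is at most $khS/Q$ in absolute value.
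\item A term with $s\ge2$ is at most $2kh^2/Q^2\le2khS/Q$ in absolute value.
\end{itemize}
There are at most $n^2$ terms, so the last two cases together contribute at most $2kn^2hS/Q\le S/4$ in absolute value. Therefore
\[
 Q^{TK}E\in\tfrac12Q^3\Z+[\tfrac14S,\tfrac34S]\subset\tfrac12Q^3\Z+[\tfrac14,Q^2].
\]
For $w,w'\in W$ we have $Q^{TK}(w'-w)\in Q^3\Z+(-Q^{-1},Q^{-1})$. Since $Q\ge8$, it follows that
\begin{equation}\label{eq:gap}
 |E+w'-w|\ge\tfrac18Q^{-TK}.
\end{equation}

To bound the right-hand side of \eqref{eq:finite}, note that only indices with $t(\iota)\ge T$ contribute to $u'-u$ and to $\theta(u')-\theta(u)$. By \eqref{eq:places}, both places of such an index are at least $TK-(U+K)K$. Using \eqref{eq:param}, we get
\[
 |u'-u|+|\theta(u')-\theta(u)|\le2n\sqrt k\,h\,Q^{(U+K)K-TK}\le NQ^{1-K}Q^{-TK},
\]
and also $N^{-2}\le Q^{-K}Q^{-TK}$. So the right-hand side of \eqref{eq:finite} is at most $2nQ^{1-K}Q^{-TK}$, which for large $n$ is smaller than the bound in \eqref{eq:gap}.
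\end{proof}

\subsection{Sharpness of the bound: the limit set}

If $\alpha=1$, then an $m$-dimensional cube proves Theorem \ref{thm:main}\eqref{it:lower}. If $\alpha\le m/(m+1)$, then $D=d$, and the set constructed for the exponent $m/(m+1)$ also serves for $\alpha$. We may thus assume that $m/(m+1)\le\alpha<1$. Then $\beta:=\alpha/(1-\alpha)\ge m$, and
\begin{equation}\label{eq:Dbeta}
 D=m+\min\left\{\frac{k(m+1)}{\beta+1},\ \frac{m(k+1)}{\beta}\right\}.
\end{equation}

We write points of $\R^d$ as $(x,z)\in\R^k\times\R^m$. The accessing planes will be graphs of $m\times k$ matrices $\Theta$. The construction proceeds in stages. At stage $n$ we use Proposition \ref{prop:finite} once for each row of $\Theta$, which accounts for $mn$ binary digits in each coordinate of $x$. About $(\beta-m)n$ further digits are not chosen freely, but copy information stored in $z$ at the previous stage.

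Fix a large integer $\Lambda\ge\beta/(1-\alpha)$, and then a large integer $n_0$. Put
\[
 M_n=1+2+\dots+n,\qquad L_n=\lfloor\beta M_n\rfloor+\Lambda n,\qquad \ell_n=L_n-L_{n-1}.
\]
Then $mn+\Lambda\le\ell_n\le\beta n+\Lambda+1$. Since $(1-\alpha)\beta=\alpha$ and $(1-\alpha)\Lambda\ge\beta$,
\begin{equation}\label{eq:scales}
 L_{n-1}-\alpha(L_n+M_n)=(1-\alpha)L_n-\alpha M_n-\ell_n\ge-\Lambda-2.
\end{equation}
For $n\ge n_0$, let $X_n,\theta_n,\varphi_n,W_n$ be given by Proposition \ref{prop:finite}, and let
\begin{align*}
 Y_n&=2^{mn-\ell_n}\Z^k\cap[0,1)^k,\\
 Z_n&=\bigl\{v\in2^{\Lambda-\ell_n-n}\Z^m\cap[0,1)^m: 2^{(j-1)n}v_j\in W_n\text{ for }j=1,\dots,m\bigr\}.
\end{align*}
The numbers $2^{(j-1)n}v_j$ are taken from a dyadic grid of spacing at most $2^{-2n}$, which fills a whole number of periods of $W_n$. Hence $\#Z_n=(2^{\ell_n+n-\Lambda}|W_n\cap[0,1)|)^m$. Discarding at most half of $Z_n$ if necessary, we may assume that $\#Z_n$ is a power of $2$. Let $H_n=\min(\#Z_n,\#Y_{n+1})$, and choose a map $F_n\colon Z_n\to Y_{n+1}$ which takes exactly $H_n$ values, each equally often. We have
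\begin{equation}\label{eq:counts}
 \#X_n=2^{(k+o(1))n},\qquad \#Z_n=2^{(m(\beta+1)+o(1))n},\qquad H_n=2^{(\eta+o(1))n},
\end{equation}
where $\eta=\min\{m(\beta+1),k(\beta-m)\}$.

A \emph{code} is a sequence $(u_n,v_n)_{n\ge n_0}$ with
\[
 u_n=(u_{n,1},\dots,u_{n,m})\in X_n^m,\qquad v_n=(v_{n,1},\dots,v_{n,m})\in Z_n.
\]
Given a code, let $y_{n_0}=0$ and $y_{n+1}=F_n(v_n)$. Put $\lambda_{n,j}=2^{-L_{n-1}-(j-1)n}$ and $\sigma_n=2^{-M_{n-1}}$, and define
\begin{equation}\label{eq:xw}
 x=\sum_{n\ge n_0}\Bigl(\sum_{j=1}^m\lambda_{n,j}u_{n,j}+\lambda_{n,m+1}y_n\Bigr),\qquad
 w=\sum_{n\ge n_0}\lambda_{n,1}\sigma_nv_n.
\end{equation}
In each of these series the terms occupy consecutive, disjoint blocks of binary places. Stage $n$ ends at the place $L_n$ in $x$, and at the place $L_n+M_n$ in $w$. Let $x_{n,j}$ be the sum of all the terms of $x$ that come after $\lambda_{n,j}u_{n,j}$, so that $x_{n,j}\in[0,2^{-n}\lambda_{n,j}]^k$. The rows of $\Theta$ and the coordinates of $z$ are
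\begin{align*}
 \Theta_j&=\sum_{n\ge n_0}\sigma_n\theta_n(u_{n,j}),\\
 z_j&=w_j+\sum_{n\ge n_0}\sigma_n\bigl(\lambda_{n,j}\varphi_n(u_{n,j})+\theta_n(u_{n,j})\cdot x_{n,j}\bigr),
\end{align*}
for $j=1,\dots,m$. Let $A$ be the set of all points $(x,z)$ obtained in this way. It is a continuous image of the space of codes, and hence compact.

\begin{lemma}\label{lem:separation}
Let $(x,z,\Theta)$ and $(x',z',\Theta')$ come from two codes that first differ at stage $n$. If $\Lambda$ and $n_0$ are large enough, then
\[
 |z'-z-\Theta(x'-x)|\ge2^{-L_n-M_n}.
\]
\end{lemma}

\begin{proof}
Primes refer to the second code, and implicit constants depend only on $k$. Note that $y'_i=y_i$ for all $i\le n$. The $j$th coordinate of $z'-z-\Theta(x'-x)$ equals $\sum_{i\ge n_0}\sigma_iE_{i,j}$, where, abbreviating $u=u_{i,j}$ and $u'=u'_{i,j}$,
\begin{align*}
 E_{i,j}={}&\lambda_{i,1}(v'_{i,j}-v_{i,j})+\lambda_{i,j}\bigl(\varphi_i(u')-\varphi_i(u)\bigr)\\
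 &+\theta_i(u')\cdot x'_{i,j}-\theta_i(u)\cdot x_{i,j}-\theta_i(u)\cdot(x'-x).
\end{align*}
For $i>n$ we have $\lambda_{i,j}\le\lambda_{i,1}\le2^{-L_n}$, and $\sum_{i>n}\sigma_i\le2^{1-M_n}$. Hence
\begin{equation}\label{eq:tail}
 \sum_{i>n}\sigma_i|E_{i,j}|\le O(1)\,2^{-M_n}\bigl(2^{-L_n}+|x'-x|\bigr).
\end{equation}
Next, if all the terms of $x$ and $x'$ before the block $(i,j)$ agree, then $x'-x=\lambda_{i,j}(u'-u)+x'_{i,j}-x_{i,j}$, and therefore
\begin{equation}\label{eq:E}
\begin{split}
 E_{i,j}={}&\lambda_{i,j}\Bigl[\varphi_i(u')-\varphi_i(u)-\theta_i(u)\cdot(u'-u)+2^{(j-1)i}(v'_{i,j}-v_{i,j})\Bigr]\\
 &+\bigl(\theta_i(u')-\theta_i(u)\bigr)\cdot x'_{i,j}.
\end{split}
\end{equation}
In particular, $E_{i,j}=0$ for $i<n$.

Suppose first that $u_n\ne u'_n$, and let $j$ be the least index with $u_{n,j}\ne u'_{n,j}$. Then \eqref{eq:E} holds for $i=n$. Write $N=2^n$, $\lambda=\lambda_{n,j}$, $u=u_{n,j}$, $u'=u'_{n,j}$, and
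\[
 \Xi=N^{-2}+N^{-1}|u'-u|+N^{-1}|\theta_n(u')-\theta_n(u)|.
\]
By Proposition \ref{prop:finite} and the definition of $Z_n$, the square bracket in \eqref{eq:E} is at least $n\Xi$ in absolute value. The last term of \eqref{eq:E} is $O(\lambda\Xi)$, because $|x'_{n,j}|\le\sqrt k\lambda/N$. Furthermore,
\[
 2^{-M_n}=\sigma_n/N,\qquad 2^{-L_n}\le\lambda/N,\qquad |x'-x|\le\lambda|u'-u|+\sqrt k\lambda/N,
\]
so the right-hand side of \eqref{eq:tail} is $O(\sigma_n\lambda\Xi)$. If $n_0$ is large, we conclude that
\[
 \Bigl|\sum_i\sigma_iE_{i,j}\Bigr|\ge(n-O(1))\,\sigma_n\lambda\Xi\ge\sigma_n\lambda N^{-2}\ge2^{-L_n-M_n}.
\]

Now suppose that $u_n=u'_n$, and choose $j$ with $v_{n,j}\ne v'_{n,j}$. All the terms of $x$ and $x'$ up to the end of stage $n$ agree, so $|x'-x|\le\sqrt k\,2^{-L_n}$, and the right-hand side of \eqref{eq:tail} is $O(2^{-L_n-M_n})$. On the other hand, by \eqref{eq:E},
\[
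 \sigma_n|E_{n,j}|=\sigma_n\lambda_{n,1}|v'_{n,j}-v_{n,j}|\ge2^{\Lambda}\,2^{-L_n-M_n}.
\]
This gives the claim if $\Lambda$ is large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}\eqref{it:lower}]
We first check that $A$ is uniformly accessible. Take two codes that first differ at stage $n$, and put $e=z'-z-\Theta(x'-x)$. By \eqref{eq:scales} and Lemma \ref{lem:separation},
\[
 |x'-x|\le\sqrt k\,2^{-L_{n-1}}\le\sqrt k\,2^{\Lambda+2}|e|^\alpha.
\]
Since $\|\Theta\|$ and $|e|$ are bounded uniformly over all codes, we also have
\[
 |z'-z|\le|e|+\|\Theta\|\,|x'-x|=O(|e|^\alpha).
\]
The linear map $(\xi,\zeta)\mapsto\zeta-\Theta\xi$ vanishes on the $k$-plane $V=\{(\xi,\Theta\xi):\xi\in\R^k\}$ and has norm at most $1+\|\Theta\|$. Hence $|e|\le(1+\|\Theta\|)\,|P_V(x'-x,z'-z)|$. This proves \eqref{eq:acc} at the point $(x,z)$, with the plane $V$ and a uniform constant. By the proof of the first part of the theorem, $\udimb A\le D$.

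It remains to show that $\dimh A\ge D$. Choose all the $u_n$ and $v_n$ independently and uniformly at random, and let $\mu$ be the distribution of $(x,z)$. Let $B_1\subset\R^k$ and $B_2\subset\R^m$ be balls of a small radius $r$. Let $n_1$ and $n_2$ be the largest integers with
\[
 L_{n_1}\le\log_2(1/r),\qquad L_{n_2}+M_{n_2}\le\log_2(1/r).
\]
As $r\to0$,
\begin{equation}\label{eq:n12}
 M_{n_1}=\frac{1+o(1)}{\beta}\log_2(1/r),\qquad M_{n_2}=\frac{1+o(1)}{\beta+1}\log_2(1/r).
\end{equation}

The sum of the terms of $x$ up to the end of stage $n_1$ belongs to $2^{-L_{n_1}}\Z^k$ and lies within $O(2^{-L_{n_1}})$ of $x$. If $x\in B_1$, there are thus $O(1)$ possibilities for this sum, and each of them determines $u_n$ and $y_n$ for all $n\le n_1$. These variables are independent, and $y_{n+1}$ is uniformly distributed on $H_n$ values. By \eqref{eq:counts} and \eqref{eq:n12},
\[
 \mathbb P(x\in B_1)\le O(1)\prod_{n_0\le n<n_1}\frac1{(\#X_n)^mH_n}=r^{(km+\eta)/\beta-o(1)}.
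\]
Now condition on all the $u_n$ and $y_n$, $n\ge n_0$. This fixes $x$ and $z-w$, while the $v_n$ remain independent, each uniformly distributed on a fibre of $F_n$. As before, the condition $z\in B_2$ leaves $O(1)$ possibilities for the sum of the terms of $w$ up to stage $n_2$, and hence for $(v_n)_{n\le n_2}$. Its conditional probability is therefore at most
\[
 O(1)\prod_{n_0\le n\le n_2}\frac{H_n}{\#Z_n}=r^{m-\eta/(\beta+1)-o(1)}.
\]
Altogether, $\mu(B_1\times B_2)\le r^{s-o(1)}$ uniformly in the two balls, where
\[
 s=m+\frac{km}{\beta}+\frac{\eta}{\beta(\beta+1)}.
\]
Substituting $k(\beta-m)$ for $\eta$ gives $m+k(m+1)/(\beta+1)$, and substituting $m(\beta+1)$ gives $m+m(k+1)/\beta$. Thus $s=D$ by \eqref{eq:Dbeta}, and the mass distribution principle yields $\dimh A\ge D$.
\end{proof}

\section{Power cusps and Lebesgue measure}

Theorem \ref{thm:main} does not say whether a H\"older accessible set can have positive measure when $\alpha\le m/(m+1)$. In the plane, and for hyperplanes in any dimension, we show that it cannot. In the plane a cusp on one side of each point is enough.

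\subsection{Accessible sets in the plane}

We write $A(\delta)$ for the open $\delta$-neighbourhood of $A$.

\begin{theorem}\label{thm:null}
Let $A\subset\R^2$. Suppose that for every $x\in A$ there are $e\in S^1$, $p\ge1$ and $r\in(0,1]$ such that
\begin{equation}\label{eq:cusp}
 \dist(x+te,A)\ge t^p\qquad\text{for }0<t\le r.
\end{equation}
Then $|A|=0$. If $A$ is bounded and $p$ and $r$ do not depend on $x$, then $|A(\delta)|=O((\log(1/\delta))^{-c})$ as $\delta\to0$, for some $c=c(p)>0$.
\end{theorem}

The proof uses a maximal inequality. Fix smooth non-negative functions $\psi$ on $\R$ and $\chi$ on $\R^2$, both of integral one, supported in $[1,2]$ and in the unit ball respectively. For $f\in L^2(\R^2)$ and $j\in\Z$, let $f_j$ be the convolution of $f$ with $4^j\chi(2^j\,\cdot\,)$. For $a\in\Z$ and $\tau\in\R$, put $e_\tau=(\cos\tau,\sin\tau)$ and
\[
 T_{a,\tau}f(x)=\int f(x+2^{-a}te_\tau)\,\psi(t)\,dt.
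\]
Thus $T_{a,\tau}f_{a+B}(x)$ is an average of $f$ over a tube of length about $2^{-a}$ and eccentricity about $2^B$, which points at $x$ from a distance of about $2^{-a}$.

\begin{proposition}\label{prop:maximal}
There is an absolute constant $C$ such that for every finite non-empty $J\subset\Z$, every $B\in\N$ and every $f\in L^2(\R^2)$,
\[
 \biggl\|\sup_\tau\Bigl|\frac1{\#J}\sum_{a\in J}T_{a,\tau}f_{a+B}\Bigr|\biggr\|_2^2\le C\Bigl(1+\frac B{\#J}\Bigr)\|f\|_2^2.
\]
\end{proposition}

For $\#J=1$ this is C\'ordoba's estimate \cite{Cordoba}. Applied to \eqref{eq:cusp}, that case only shows that the complement of $A$ occupies a proportion of order $1/\log(1/\rho)$ of each ball of radius $\rho$, which does not contradict the density theorem. We use instead the case in which $\#J$ is comparable to $B$. The proof follows the standard method of Sobolev embedding in the parameter (see, for example, \cite{SteinWainger}). The gain comes from the fact that, for a fixed eccentricity, tubes of different lengths see different frequencies.

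\begin{proof}
Implicit constants in this proof are absolute. We have
\[
 \sum_{a\in J}T_{a,\tau}f_{a+B}(x)=\sum_{a\in J}T_{a,\tau}f_a(x)+\sum_{b=0}^{B-1}G_b(x,\tau),
\]
where
\[
 G_b(x,\tau)=\sum_{a\in J}T_{a,\tau}(f_{a+b+1}-f_{a+b})(x).
\]
The quantity $\sup_\tau|T_{a,\tau}f_a(x)|$ is at most a constant times the average of $|f|$ over $B(x,3\cdot2^{-a})$, so its $L^2$ norm is $O(\|f\|_2)$. By the Cauchy--Schwarz inequality in $b$, it is then enough to show that
\begin{equation}\label{eq:sumb}
 \sum_{b\ge0}\bigl\|\sup_\tau|G_b(\cdot,\tau)|\bigr\|_2^2\le O(1)\,\#J\,\|f\|_2^2.
\end{equation}

The function $G_b$ is smooth, and its Fourier transform in $x$ is $\widehat f(\xi)\,m_b(\xi,\tau)$, where
\[
 m_b(\xi,\tau)=\sum_{a\in J}\widehat\psi(-2^{-a}\xi\cdot e_\tau)\,\bigl(\widehat\chi(2^{-a-b-1}\xi)-\widehat\chi(2^{-a-b}\xi)\bigr).
\]
Fix $\xi\ne0$ and $a\in J$, and put $\rho=2^{-a-b}|\xi|$. The difference of the two values of $\widehat\chi$ is $O(\min(\rho,\rho^{-1}))$. If $g$ is $\widehat\psi$ or its derivative, then
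\[
 \int_0^{2\pi}|g(R\cos\tau)|^2\,d\tau=O(R^{-1})\qquad\text{for all }R>0.
\]
We use this with $R=2^{-a}|\xi|=2^b\rho$, noting that differentiation in $\tau$ produces a factor of size at most $R$. Writing $\omega(\rho)=\min(\rho,\rho^{-1})^{1/2}$ and summing over $a$, we obtain
\begin{equation}\label{eq:multiplier}
 2^{b/2}\|m_b(\xi,\cdot)\|_{L^2[0,2\pi]}+2^{-b/2}\|\partial_\tau m_b(\xi,\cdot)\|_{L^2[0,2\pi]}\le O(1)\sum_{a\in J}\omega(2^{-a-b}|\xi|).
\end{equation}
Every smooth $2\pi$-periodic function $G$ satisfies
\[
 \sup|G|^2\le\int_0^{2\pi}\bigl(|G|^2+2|GG'|\bigr)\le2^{b+1}\int_0^{2\pi}|G|^2+2^{-b}\int_0^{2\pi}|G'|^2.
\]
Apply this to $G_b(x,\cdot)$, integrate in $x$, and use Plancherel's theorem and \eqref{eq:multiplier}. Since $\sum_{j\in\Z}\omega(2^{-j}|\xi|)=O(1)$, the square of the sum in \eqref{eq:multiplier} is at most a constant times the sum itself, and so
\[
 \bigl\|\sup_\tau|G_b(\cdot,\tau)|\bigr\|_2^2\le O(1)\int|\widehat f(\xi)|^2\sum_{a\in J}\omega(2^{-a-b}|\xi|)\,d\xi.
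\]
Summing over $b$ for each fixed $a$ gives \eqref{eq:sumb}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:null}]
Condition \eqref{eq:cusp} is preserved if we increase $p$, decrease $r$ or pass to a subset of $A$. By a countable decomposition it is thus enough to prove the second statement, and we may assume that $p$ is an integer.

Let $n\ge8$ satisfy $2^{-n}\le r$. Let $S$ be a dyadic square of side $2^{-n}$, and let $S'$ be the concentric square of side $\frac45\cdot2^{-n}$. We apply Proposition \ref{prop:maximal} with
\[
 \delta=2^{-3pn},\qquad f=\mathbf 1_{S\setminus A(\delta)},\qquad J=\{n+5,\dots,2n\},\qquad B=2pn.
\]
Note that $B/\#J\le4p$. Given $y\in S'\cap A(\delta)$, choose $x\in A$ with $|x-y|<\delta$, and let $e_\tau$ be the direction in \eqref{eq:cusp} for this $x$. For $a\in J$, the number $T_{a,\tau}f_{a+B}(y)$ is an average of $f$ over points
\[
 y'=y+2^{-a}te_\tau+\zeta,\qquad 1\le t\le2,\quad|\zeta|\le2^{-a-B}.
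\]
These points lie in $S$, because $|y'-y|\le3\cdot2^{-n-5}<2^{-n}/10$. By \eqref{eq:cusp}, they also satisfy
\[
 \dist(y',A)\ge2^{-2pn}-\delta-2^{-(2p+1)n}\ge\delta.
\]
Hence $T_{a,\tau}f_{a+B}(y)=1$ for all $a\in J$, and Proposition \ref{prop:maximal} gives
\[
 |S'\cap A(\delta)|\le5Cp\,|S\setminus A(\delta)|.
\]
Thus $|S'|\le(5Cp+1)|S\setminus A(\delta)|$, and so $|S\cap A(\delta)|\le(1-c_0/p)|S|$ for an absolute constant $c_0>0$.

Let $A_n$ be the union of the dyadic squares of side $2^{-n}$ that meet $A$. Since $A_{4pn}\subset A_n\cap A(2^{-3pn})$, we have shown that
\[
 |A_{4pn}|\le(1-c_0/p)\,|A_n|
\]
for all large $n$. The sets $A_n$ decrease, so iteration gives $|A_n|=O(n^{-c})$ with $c=c(p)>0$. Finally, $|A(2^{-n})|\le9|A_n|$.
\end{proof}

\subsection{Accessibility by hyperplanes}

The case $k=d-1$ follows by slicing.

\begin{corollary}\label{cor:hyperplanes}
For every $A\subset\R^d$ and every $\alpha\in(0,1]$, the set $\Acc_{d-1,\alpha}(A)$ has Lebesgue measure zero.
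\end{corollary}

\begin{proof}
As in the proof of Theorem \ref{thm:main}\eqref{it:upper}, we may assume that $A$ is bounded and uniformly accessible. Since $G(d,d-1)$ is compact, the closure of $A$ is again uniformly accessible, so we may also assume that $A$ is compact. Let $\Pi$ be an affine $2$-plane and let $x\in A\cap\Pi$. The hyperplane $V_x$ contains a unit vector $e$ parallel to $\Pi$. If $y\in A$ and $|y-x-te|\le t/2$, then $|y-x|\ge t/2$, and so
\[
 |y-x-te|\ge|P_{V_x}(y-x)|\ge\bigl(t/(2C)\bigr)^{1/\alpha}.
\]
Hence $A\cap\Pi$ satisfies \eqref{eq:cusp} with $p=1+1/\alpha$ and a small $r$, and has zero area. By Fubini's theorem, $|A|=0$.
\end{proof}

\begin{remark}
We do not know whether $\Acc_{k,\alpha}(A)$ can have positive measure when $m\ge2$ and $\alpha\le m/(m+1)$. Slicing reduces this to lines in $\R^{m+1}$, where the $L^2$ argument above loses a power of the eccentricity.
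\end{remark}

\section{H\"older coverings and tangent discs}

The $(k,1)$-accessible points of any set lie on countably many Lipschitz graphs. Theorem \ref{thm:main} shows that the corresponding statement fails for every H\"older exponent.

\begin{corollary}\label{cor:covering}
For every $\alpha\in(0,1)$ there is a compact, uniformly $(k,\alpha)$-accessible set in $\R^d$ which is not covered by countably many graphs of $\alpha$-H\"older functions $f_i\colon V_i^\perp\to V_i$, with $V_i\in G(d,k)$. If $\alpha\le m/(m+1)$, this remains true when the functions $f_i$ are allowed to have arbitrary positive exponents.
\end{corollary}

\begin{proof}
Take the set from Theorem \ref{thm:main}\eqref{it:lower}. The bound \eqref{eq:graph} is strictly less than $D(d,k,\alpha)$ when $0<\alpha<1$, and strictly less than $d$ for every positive exponent. In both cases, each of the graphs is null for the measure $\mu$ in the proof of that theorem, since $\mu(B(x,r))\le r^{D-o(1)}$ uniformly in $x$.
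\end{proof}

In the plane, the critical exponent $1/2$ has a simple geometric meaning. Suppose that every point of a set $A$ lies on the boundary of a closed unit disc that contains $A$. Then $A$ lies on a convex curve. Allowing two discs changes the picture completely.

\begin{corollary}\label{cor:discs}
There is a compact set $A\subset\R^2$ with $\dimh A=2$ such that, for every $x\in A$, the set $A$ is contained in the union of two closed unit discs which are tangent to each other at $x$. Every set with the latter property has zero area.
\end{corollary}

\begin{proof}
Let $\ell$ be a line through $x$ with unit normal $\nu$. A point $y$ belongs to one of the closed unit discs centred at $x\pm\nu$ if and only if $|y-x|^2\le2|(y-x)\cdot\nu|=2\dist(y,\ell)$. So the property in question is uniform $(1,\frac12)$-accessibility with $C=\sqrt2$. It holds for a sufficiently small scaled copy of the set given by Theorem \ref{thm:main}\eqref{it:lower} for $d=2$, $k=1$ and $\alpha=1/2$. The last claim follows from Corollary \ref{cor:hyperplanes}.
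\end{proof}

\begin{remark}\label{rem:minimal}
Take $k=1$ in Proposition \ref{prop:finite}, and consider the points $(u,\varphi(u)+w)$ with $u\in X$ and $w\in W\cap[0,1)\cap N^{-2}\Z$. Through each of them draw the line of slope $\theta(u)$. This gives $N^{3-o(1)}$ points in $[0,1]\times[0,2]$, each at vertical distance at least $N^{-2}$ from all the other lines. We thus recover the theorem of Pohoata \cite{Pohoata} on the minimal distance problem, and by \cite{CPZ} the exponent $3$ cannot be increased.
\end{remark}

\end{document}
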